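# Heavy traffic limits for generalized processor sharing networks with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramanan and Reiman proved a heavy traffic limit theorem for one generalized processor sharing (GPS) server with arbitrary weights. We extend it to multiclass networks of GPS or weighted round-robin servers, with feedback and any number of bottlenecks. The only structural hypothesis concerns the fluid model. We verify it for balanced weights under arbitrary routing, and for two broad families of unbalanced weights. The limit need not be a semimartingale, and the deterministic reflection problem can have several solutions. We identify the limit by proving uniqueness in law for a class of reflected Brownian motions in an orthant, without the completely-$\mathcal S$ condition.

## 1. Previous results and what is new

Ramanan and Reiman obtained the diffusion limit of one GPS server without feedback, first for balanced weights [12] and then for all weights [13, Theorem 5.7]. Their proofs use the Lipschitz continuity of Ramanan's extended Skorokhod map [11]. They suggest GPS networks and round-robin disciplines as further problems [13, §1.3]. To my knowledge, their theorem remains the strongest diffusion limit for GPS. For networks, Dupuis and Ramanan [6] proved Lipschitz continuity for a two-station, four-class fluid model under algebraic restrictions on its parameters.

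The multiclass theory of Bramson [3] and Williams [18] requires a completely-$\mathcal S$ reflection matrix and gives semimartingale limits. It relies on the uniqueness theorem of Taylor and Williams [16]; see also [5]. It does not cover GPS in general, since even the one-server limit can fail to be a semimartingale. Outside the semimartingale case, uniqueness is known in wedges [17], in smooth cones [9], and when the extended Skorokhod map is Lipschitz [11].

This paper proves three results.

- **Theorem 1** is a heavy traffic limit theorem, with state space collapse, for networks of exact or approximate GPS servers. It contains [13, Theorem 5.7].
- **Theorem 2** verifies its fluid hypothesis. For balanced weights there is no restriction on the routing or on the mean service times.
- **Theorem 3** extends Taylor–Williams uniqueness to reflection cones that contain lines, and hence to constraining processes of unbounded variation.

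Section 7 shows that no extended Skorokhod map exists in this generality, and that the fluid hypothesis cannot simply be dropped.

## 2. Model and results

We write $|\cdot|$ for the maximum norm on coordinate spaces, $\mathbf e_j$ for unit vectors, and $R_A$ for the rows of a matrix $R$ indexed by $A$. Paths converge uniformly on compact sets. A sequence is *C-tight* if it is tight and its limit points are continuous.

### 2.1 The network

The classes $1,\dots,J$ are partitioned into stations, and $s(i)$ is the station of class $i$. The base weights $\alpha_i\ge0$ and the redistribution weights $\beta_i>0$ each sum to one over every station.

Let $\lambda_i\ge0$ be arrival rates, $\mu_i>0$ service rates, and $P$ a substochastic routing matrix of spectral radius less than one. Put
$$R=(I-P')\operatorname{diag}(\mu),\qquad \rho=R^{-1}\lambda,\qquad \rho(s)=\sum_{i\in s}\rho_i,\qquad v_i=\frac{\rho_i-\alpha_i}{\beta_i}.$$
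The off-diagonal entries of $R$ are nonpositive. Every principal submatrix of $R$ has a nonnegative inverse with positive diagonal.

Assume $\rho(s)\le1$ for every station. A station with $\rho(s)=1$ is a *bottleneck*, and we assume there is at least one. At a bottleneck, let $K_s$ be the set of classes in $s$ that maximize $v_i$. This maximum is nonnegative, because $\sum_{i\in s}\beta_iv_i=0$. Define
$$K=\bigcup_sK_s,\qquad S=\{1,\dots,J\}\setminus K,\qquad \mathcal M=\{q\in\mathbb R_+^J:q_S=0\}.$$

In the $n$th network the buffer contents satisfy
$$Q^n(t)=Q^n(0)+H^n(t)-\sum_jG^{n,j}(T^n_j(t))\ge0. \tag{1}$$
Here $H^n$ is the external input and $T_j^n(t)$ is the service time given to class $j$ by time $t$. The vector $G^{n,j}(u)\in\mathbb R^J$ is the net amount removed from the buffers by the first $u$ units of that service. The processes $H^n$ and $G^{n,j}$ are càdlàg and start at zero.

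### 2.2 Service disciplines

Call $(Q,T)$ *$\delta$-fair* on $[0,h]$ if $T$ is nondecreasing, $T(0)=0$, and the following hold for the increments $\Delta$ over every $[a,b]\subset[0,h]$. At every station,
$$\sum_{j\in s}\Delta T_j\le b-a. \tag{2}$$
If $Q_i>0$ throughout $[a,b]$, then equality holds in (2) for $s=s(i)$, and
$$\frac{\Delta T_j-\alpha_j(b-a)}{\beta_j}\le\frac{\Delta T_i-\alpha_i(b-a)}{\beta_i}+\delta\qquad(j\in s(i)). \tag{3}$$
This is a variant of Golestani's relative fairness bound [7].

GPS serves each nonempty class $i\in s$ at rate $\alpha_i+\beta_iw$, where $w\ge0$ makes these rates sum to one. It is therefore $0$-fair.

Weighted round robin, with $\alpha=\beta$, visits the classes cyclically and serves class $i$ for time $\beta_i\delta$ or until it empties. It is $\delta$-fair: while $i$ is backlogged, any two visits to $j\neq i$ are separated by a full visit to $i$.

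### 2.3 Assumptions

Put $Y^n(t)=\rho t-T^n(t)$ and
$$X^n(t)=H^n(t)-\lambda t-\sum_j\big[G^{n,j}(T_j^n(t))-T^n_j(t)R\mathbf e_j\big].$$
Then $Q^n=Q^n(0)+X^n+RY^n$. For $F=Q,X,Y$, let $\hat F^n(t)=F^n(nt)/\sqrt n$. Also let
$$\hat H^n(t)=\frac{H^n(nt)-n\lambda t}{\sqrt n},\qquad \hat G^{n,j}(t)=\frac{G^{n,j}(nt)-ntR\mathbf e_j}{\sqrt n}.$$

**Assumption A.** Jointly, $(\hat Q^n(0),\hat H^n,(\hat G^{n,j})_j)\Rightarrow(\xi,\hat H,(\hat G^j)_j)$, where $\xi\in\mathcal M$ and the limit processes are continuous. For all $t,\varepsilon>0$, the probability that $(Q^n,T^n)$ is $\varepsilon\sqrt n$-fair on $[0,nt]$ tends to one.

Set $X(t)=\hat H(t)-\sum_j\hat G^j(\rho_jt)$.

A *renewal network* is the standard multiclass model
$$H_i^n(t)=\mathcal A_i(\lambda_i^nt),\qquad G^{n,j}(u)=\sum_{m\le\mathcal D_j(\mu_j^nu)}(\mathbf e_j-\chi^j_m),$$
with the following properties.

- $\mathcal A_i$ and $\mathcal D_j$ are renewal processes whose interrenewal times are positive, with mean one and finite variances $a_i^2$ and $b_j^2$.
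- For each $j$, the routing vectors $\chi_m^j\in\{0,\mathbf e_1,\dots,\mathbf e_J\}$ are i.i.d. with mean $p_j=P'\mathbf e_j$.
- All these sequences and $Q^n(0)$ are independent.
- $\sqrt n(\lambda^n-\lambda)\to\hat\lambda$ and $\sqrt n(\mu^n-\mu)\to\hat\mu$.
- The discipline is causal: the path up to time $t$ is unchanged if one alters variables not yet used. An interarrival time is used once it begins. A job's service time and routing vector are used once it reaches the head of its buffer.

GPS and round robin are causal. In a renewal network, the functional central limit theorem gives the convergence of $\hat H^n$ and $\hat G^{n,j}$. The process $X$ is a Brownian motion with drift $\hat\lambda-(I-P')\operatorname{diag}(\hat\mu)\rho$ and covariance
$$\Sigma=\operatorname{diag}(\lambda_ia_i^2)+\sum_j\mu_j\rho_j\big[b_j^2(\mathbf e_j-p_j)(\mathbf e_j-p_j)'+\operatorname{diag}(p_j)-p_jp_j'\big].$$
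This matrix is positive definite if, for example, $\rho_jb_j^2>0$ for all $j$.

A *fluid solution* on $[0,h]$ is a $0$-fair pair $(q,T)$ with $q(t)=q(0)+\lambda t-RT(t)\ge0$.

**Assumption F.**

- (F1) Every fluid solution with $q(0)\in\mathcal M$ has constant $q$.
- (F2) There is $h>0$ such that every fluid solution on $[0,h]$ with $|q_S(0)|\le1$ has $|q_S(h)|\le1/2$.

### 2.4 The limit theorem

For $A\subset K$, let $C_A$ be the polyhedral cone of vectors $u\in\mathbb R^J$ such that, at every bottleneck $s$,

- $\sum_{i\in s}u_i\ge0$, with equality unless $K_s\subset A$;
- $u_k/\beta_k\le u_j/\beta_j$ for all $k\in K_s\setminus A$ and $j\in K_s$.

The *reflection problem* for $(\xi,X)$ asks for a continuous $Y$, with $Y(0)=0$, such that
$$\begin{gathered}Q=\xi+X+RY\ \text{ takes values in }\mathcal M,\\ Y(b)-Y(a)\in C_A\ \text{ whenever }Q_k>0\text{ on }[a,b]\text{ for all }k\in K\setminus A.\end{gathered} \tag{RP}$$

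**Theorem 1.** *Suppose Assumptions A and F hold.*

*(a) The sequence $(\hat Q^n,\hat X^n,\hat Y^n)$ is C-tight, $\hat X^n\Rightarrow X$, and every limit point satisfies (RP). In particular, $\hat Q^n_S\Rightarrow0$.*

*(b) Consider a renewal network with $\Sigma$ positive definite. For each initial law on $\mathcal M$, there is exactly one law of $(Q,X,Y)$ satisfying (RP) in which $X$ is a Brownian motion, with the above drift and covariance, in the filtration of $(Q,X)$. The process $Q$ is Feller and strong Markov, and*
$$(\hat Q^n,\hat X^n,\hat Y^n)\Rightarrow(Q,X,Y).$$

*(c) If (RP) has at most one solution for every deterministic continuous input, this convergence holds without the renewal and nondegeneracy assumptions. This applies to the model of [13] and gives its Theorem 5.7.*

**Theorem 2.** *Assumption F holds in each of the following cases.*

1. *The routing and $\beta$ are arbitrary, $\alpha_i=\rho_i$ at bottlenecks, and $\alpha_i>\rho_i$ at other stations.*
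2. *The weights $\alpha,\beta$ are arbitrary, and the stations can be ordered so that no job moves to an earlier station. Feedback within a station is arbitrary.*
3. *All $\rho_i$ are positive and $\alpha_i=\beta_i=\phi_i\rho_i/\sum_{j\in s(i)}\phi_j\rho_j$, where the $\phi_i$ are positive and $\phi_i\ge\phi_j$ whenever $P_{ij}>0$.*

Case 3 includes any collection of traffic types with arbitrary routes, each type having its own priority factor $\phi$.

### 2.5 The uniqueness theorem

In this subsection and in Sections 3–4, $K$ is any finite set, $V$ is a Euclidean space, and $R:V\to\mathbb R^K$ is linear. For each $A\subset K$, let $\Theta_A\subset V$ be a closed convex cone, and put $N_A=\Theta_A\cap(-\Theta_A)$. Assume:

- (H1) $\Theta_A\cap\ker R_A=\{0\}$ for every $A$. In particular, $\Theta_\varnothing=\{0\}$.
- (H2) $\dim\operatorname{span}\Theta_A\le|A|$ and $\dim N_A<|A|$ for every $A\ne\varnothing$.

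Let $x(t)=\Gamma W(t)+\kappa t\in\mathbb R^K$, with $\Gamma\Gamma'$ positive definite. For $q\in[0,\infty]^K$, let $\mathcal P(q)$ be the set of laws of continuous pairs $(W,\theta)$, started at zero, such that $W$ is a standard Brownian motion in the filtration of the pair and, almost surely,
$$\begin{gathered}Z=q+x+R\theta\ge0,\\ \theta(b)-\theta(a)\in\Theta_B\ \text{ whenever }Z_k>0\text{ on }[a,b]\text{ for all }k\notin B.\end{gathered} \tag{4}$$
A coordinate with $q_k=\infty$ stays infinite.

**Theorem 3.** *Assume (H1), (H2), and $\mathcal P(q)\ne\varnothing$ for all $q\in\mathbb R_+^K$. Then every $\mathcal P(q)$ consists of one law. This law depends continuously on $q$, and $Z$ is strong Markov.*

The uniqueness theorem of [16] is the case $V=\mathbb R^K$, $\Theta_A=\mathbb R_+^A$, with $R$ completely-$\mathcal S$.

## 3. An oscillation inequality

Inequalities of the following kind go back to Bernard and El Kharroubi [2] in the completely-$\mathcal S$ case.

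**Lemma 4.** *Under (H1) there is a constant $C$ with the following property. Let $\theta$ be continuous on a compact interval, let $x$ be any path with oscillation at most $\delta$ there, and suppose $Z=q+x+R\theta\ge0$. Suppose also that*
$$\operatorname{dist}(\theta(b)-\theta(a),\Theta_B)\le\delta$$
*on every subinterval $[a,b]$ on which $Z_k>0$ for all $k\notin B$. Then the oscillation of $\theta$ is at most $C\delta$.*

*Proof.* Let $A$ be the set of coordinates of $Z$ that vanish somewhere in the interval. We find a constant $C_m$ by induction on $m=|A|$. The case $m=0$ follows from $\Theta_\varnothing=\{0\}$.

Fix $k\in A$ and a time $t$. Let $t_0$ be a point nearest to $t$ in the closure of $\{Z_k=0\}$. The induction hypothesis applies on compact intervals strictly between $t$ and $t_0$. By continuity, $|\theta(t)-\theta(t_0)|\le C_{m-1}\delta$. Comparing $Z_k(t)$ with its values at zeros tending to $t_0$ gives
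$$Z_k(t)\le(1+\|R\|C_{m-1})\delta.$$
Hence every increment $u$ of $\theta$ satisfies $|R_Au|\le(2+\|R\|C_{m-1})\delta$. It also satisfies $\operatorname{dist}(u,\Theta_A)\le\delta$.

By (H1) and compactness of the unit sphere, there is $c_A$ such that
$$|u|\le c_A\big(|R_Au|+\operatorname{dist}(u,\Theta_A)\big)\qquad(u\in V).$$
This completes the induction. ∎

## 4. Proof of Theorem 3

The induction on dimension and the use of an exit law from the origin follow Taylor and Williams [16], who build on [1, 9]. The Doeblin argument in Step 4 is the reverse ergodic argument of Costantini and Kurtz [4]. The additional difficulty here is that $\theta$ can have unbounded variation and need not be determined by $R\theta$.

### Preliminaries

**Compactness.** *The set $\{(q,\mathbb P):q\in[0,\infty]^K,\ \mathbb P\in\mathcal P(q)\}$ is compact.* Lemma 4 gives tightness. Condition (4) is closed under convergence of $(q,W,\theta)$, because a coordinate that is positive on $[a,b]$ in the limit is eventually positive there. The Brownian property also passes to weak limits. By density of the finite $q$, every $\mathcal P(q)$ is nonempty.

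**Conditioning and pasting.** Condition (4) survives time shifts. It also survives concatenation, since the $\Theta_B$ are convex cones. The standard arguments for martingale problems [15, §6.1] therefore give two facts.

- Given the past at a stopping time $\eta$, on $\{\eta<\infty\}$, the law of the subsequent increments lies almost surely in $\mathcal P(Z(\eta))$.
- A solution up to a stopping time, continued by a measurable family of solutions, is a solution.

Uniqueness will thus imply continuity in $q$ and the strong Markov property. By Girsanov's theorem it suffices to prove uniqueness for $\kappa=0$. The problem is then invariant under Brownian scaling.

**Linear functionals.** Let $\pi_B$ be the orthogonal projection onto $N_B^\perp$. For each $B\ne\varnothing$ there is a nonzero linear functional $f_B$ on $\mathbb R^B$ such that
$$f_B(R_Bu)=0\quad(u\in N_B),\qquad f_B(R_Bu)\ge|\pi_Bu|\quad(u\in\Theta_B). \tag{5}$$
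If $\Theta_B=N_B$, this follows from $\dim N_B<|B|$. Otherwise let $U$ be the convex hull of the unit vectors in $\Theta_B\cap N_B^\perp$. This set is compact, and it misses zero because that cone contains no line. By (H1), $R_BU$ is disjoint from the subspace $R_BN_B$. Strict separation and rescaling give (5).

### The induction

We use induction on the number of finite coordinates of $q$. If there are none, then $\theta=0$.

Now fix a nonempty set $A$ of finite coordinates, and assume uniqueness whenever there are fewer. Write $q$ and $Z$ for their $A$-components, and put
$$\tau_r=\inf\{t:|Z(t)|\ge r\},\qquad \zeta=\inf\{t:Z(t)=0\}.$$
While $Z$ is in the open orthant, $\theta$ is constant.

**Step 1. The process $Z$ spends zero Lebesgue time on the boundary.**

Fix a nonempty $B\subset A$ and a rational time $a$. Stop at the first time $\ge a$ at which a coordinate outside $B$ vanishes. On the resulting interval, (5) shows that $f_B(Z_B)$ is a nondegenerate one-dimensional Brownian motion plus a continuous nondecreasing process. By the occupation time formula, it spends zero time at $0$. These countably many intervals cover all positive times at which the zero coordinates of $Z$ are exactly $B$.

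**Step 2. Each $\tau_r$ is finite almost surely.**

By Step 1, $Z(t)$ is almost surely in the open orthant for some fixed $t<1$. From there it follows $x_A$ until it meets the boundary. Thus $\mathbb P(\sup_{t\le1}|Z(t)|>r)>0$.

This probability is lower semicontinuous in $(q,\mathbb P)$. By compactness it is bounded away from zero over all solutions with $|q|\le r$. Conditioning at integer times proves the claim.

**Step 3. The law of $(W,\theta)$ stopped at $\zeta$ is unique.**

Let $q\ne0$, and let $k$ be the first index with $q_k=|q|$. Until
$$\eta_1=\inf\{t:|Z(t)-q|\ge|q|/2\},$$
the coordinate $Z_k$ is positive. Up to $\eta_1$, the path therefore also solves the problem with $q_k$ replaced by $\infty$. By induction, that problem has unique solutions, depending continuously on the initial state. Pasting shows that the law up to $\eta_1$ is uniquely determined, and measurable in $q$.

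Repeat this construction from $Z(\eta_1)$ to obtain $\eta_2$, and so on. By conditioning, the law up to each $\eta_m$ is determined. We have $\eta_m\le\zeta$. If $\eta_m$ has a finite limit, then
$$|Z(\eta_m)|=2|Z(\eta_{m+1})-Z(\eta_m)|\to0.$$
Hence $\eta_m\uparrow\zeta$. The stopped laws $\mathbb P_q^\circ$ are therefore unique, measurable in $q$, and strong Markov.

**Step 4. Conditioned exit laws forget the starting point.**

Let $E=\{z\in\mathbb R_+^A:|z|=1\}$ and $z_*=(1,\dots,1)$. Define a substochastic kernel on $E$ by
$$M(z,\cdot)=\mathbb P_z^\circ\big(Z(\tau_2)/2\in\cdot\,,\ \tau_2<\zeta\big).$$
We claim that there is $c\in(0,1)$, and for each $\varepsilon\in(0,1)$ a constant $C_\varepsilon$, such that
$$c\,Mg(z_*)\le Mg(z)\le C_\varepsilon Mg(z_*)+\varepsilon\sup g \tag{6}$$
for all $z\in E$ and all bounded Borel $g\ge0$.

Consider the event that, for some $t$, we have $\min_kZ_k(t)>1/m$ and $1/2<|Z|<3/2$ on $[0,t]$. It is open in $(q,W,\theta)$. For every solution started in $E$, its probability increases to one as $m\to\infty$, by Step 1. By lower semicontinuity and compactness, one $m$ makes this probability exceed $1-\varepsilon$ for all such solutions. So with probability at least $1-\varepsilon$, the process reaches $F=[1/m,3/2]^A$ before $\tau_2\wedge\zeta$.

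On $(0,2)^A$, the function
$$z\mapsto\mathbb E^\circ_z[g(Z(\tau_2)/2);\ \tau_2<\zeta]$$
is bounded and nonnegative. By the strong Markov property, it is harmonic for the Brownian motion $x_A$. Harnack's inequality compares its values on $F$ with its value at $z_*$. Stopping on entry to $F$ gives the upper bound in (6). The same argument with $\varepsilon=1/2$ gives the lower bound.

Put $g_n=M^n1$, $\ell_n=g_n(z_*)$ and $L_n=\sup g_n$. We have $\ell_1>0$, since Brownian motion from $z_*$ can reach norm $2$ inside the open orthant. By (6),
$$g_n\ge c\ell_n,\qquad \ell_n\ge c\ell_1\ell_{n-1},\qquad L_n\le C_\varepsilon\ell_n+\varepsilon L_{n-1}.$$
Choose $\varepsilon=c\ell_1/2$. Then $L_n/\ell_n\le C_\varepsilon+\frac12L_{n-1}/\ell_{n-1}$, so $C_*:=\sup_nL_n/\ell_n$ is finite.

The probability kernels $\tilde M_n(z,dy)=M(z,dy)g_{n-1}(y)/g_n(z)$ therefore satisfy
$$\tilde M_n(z,\cdot)\ge(c/C_*)\tilde M_n(z_*,\cdot).$$
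Since $\tilde M_n\cdots\tilde M_1(z,\cdot)=M^n(z,\cdot)/g_n(z)$, Doeblin's contraction gives
$$\sup_{z\in E}\left\|\frac{M^n(z,\cdot)}{g_n(z)}-\frac{M^n(z_*,\cdot)}{g_n(z_*)}\right\|_{TV}\le(1-c/C_*)^n. \tag{7}$$

**Step 5. The exit law from the origin is unique.**

Let $\mathbb P\in\mathcal P(0)$ and $\varepsilon>0$. Put $\zeta_0=0$. Let $\sigma_j$ be the first time after $\zeta_{j-1}$ at which $|Z|=\varepsilon$, and let $\zeta_j$ be the next zero of $Z$. By continuity, only finitely many of these times lie in any bounded interval.

Take $\varepsilon=2^{-n}r$ with $n\ge1$. The time $\tau_r$ lies in exactly one interval $[\sigma_j,\zeta_j)$. By conditioning and scaling, the law of $Z(\tau_r)/r$ is
$$\sum_j\mathbb E\big[1_{\{\sigma_j<\tau_r\}}M^n(Z(\sigma_j)/\varepsilon,\cdot)\big].$$
This is a mixture of the probability measures $M^n(z,\cdot)/g_n(z)$. By (7), it equals
$$\nu=\lim_n M^n(z_*,\cdot)/g_n(z_*),$$
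which depends on neither $\mathbb P$ nor $r$.

**Step 6. Gluing excursions.**

Write $\pi=\pi_A$ and
$$\Lambda=f_A(R_A\theta)=f_A(Z)-f_A(x_A).$$
By (5), $\Lambda$ is nondecreasing and its increments dominate those of $\pi\theta$ in norm. Thus $\pi\theta$ has locally finite variation, and we may define
$$\psi(t)=\int_0^t1_{\{Z\ne0\}}\,d(\pi\theta).$$
We show that the law of $(W,Z,\psi)$ is the same for all $\mathbb P\in\mathcal P(0)$.

Fix $\varepsilon$. Given the past at a finite $\zeta_{j-1}$, the point $Z(\sigma_j)/\varepsilon$ has law $\nu$. The increments on $[\sigma_j,\zeta_j]$ then have law $\mathbb P^\circ_{Z(\sigma_j)}$. These pieces thus form an i.i.d. sequence, stopped at the first piece of infinite length if there is one. Their law does not depend on $\mathbb P$, and their total length is infinite.

Let $O_\varepsilon=\bigcup_j[\sigma_j,\zeta_j)$, and let $a_\varepsilon$ be the right-continuous inverse of $t\mapsto\int_0^t1_{O_\varepsilon}(u)\,du$. Joining the pieces gives the process
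$$\left(\int_0^{a_\varepsilon(t)}1_{O_\varepsilon}\,dW,\quad Z(a_\varepsilon(t)),\quad \int_0^{a_\varepsilon(t)}1_{O_\varepsilon}\,d(\pi\theta)\right), \tag{8}$$
whose law does not depend on $\mathbb P$.

We have $\{|Z|\ge\varepsilon\}\subset O_\varepsilon\subset\{Z\ne0\}$. As $\varepsilon\to0$, Step 1 therefore gives $a_\varepsilon(t)\to t$. Apply Doob's inequality to the first component of (8), continuity to the second, and dominated convergence to the third. This shows that (8) converges in probability to $(W(t),Z(t),\psi(t))$, which proves the claim.

**Step 7. Recovering $\theta$.**

Suppose first that $\dim\operatorname{span}\Theta_A\le\dim N_A+1$. Then $\operatorname{span}\Theta_A=\Theta_A\cup(-\Theta_A)$, and $R_A$ is injective on this space by (H1). Thus $R_A\theta=Z-x_A$ determines $\theta$.

In the remaining case, (H2) gives
$$|A|-\dim N_A\ge2. \tag{9}$$
We show that $\Lambda^0=\int_0^\cdot1_{\{Z=0\}}\,d\Lambda$ vanishes.

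Optional stopping gives $\mathbb E\Lambda(t\wedge\tau_r)=\mathbb Ef_A(Z(t\wedge\tau_r))\le\|f_A\|r$. Both $\Lambda$ and $\Lambda^0$ are functionals of $(W,Z)$. By Step 6 and scaling, there are finite constants $c_0,c_1$ such that
$$\mathbb E\Lambda^0(\tau_r)=c_0r,\qquad \mathbb E\Lambda(\tau_r)=c_1r$$
for every $r>0$ and every $\mathbb P\in\mathcal P(0)$.

Let $\zeta'$ be the first zero of $Z$ after $\tau_1$. Put
$$p=\mathbb P(\tau_2<\zeta'),\qquad c_2=\mathbb E[\Lambda(\tau_2\wedge\zeta')-\Lambda(\tau_1)].$$
The process $\Lambda^0$ is constant between $\tau_1$ and $\zeta'$. Conditioning at $\zeta'$ gives
$$2c_0=c_0+2c_0(1-p),\qquad 2c_1=c_1+c_2+2c_1(1-p).$$

Suppose $c_0>0$. Then $p=1/2$ and $c_2=0$. Hence the increments of $\theta$ on $[\tau_1,\tau_2\wedge\zeta']$ lie in $N_A$. On that interval, the projection of $Z$ onto $(R_AN_A)^\perp$ follows a nondegenerate Brownian motion, whose dimension is at least two by (9). Such a motion almost surely does not visit zero at positive times. So $p=1$, a contradiction.

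Therefore $c_0=0$, so $\Lambda^0=0$ and $\pi\theta=\psi$. Now $\theta-\psi$ takes values in $N_A$, on which $R_A$ is injective, and
$$R_A(\theta-\psi)=Z-x_A-R_A\psi.$$
Thus $(W,Z,\psi)$ determines $\theta$.

In both cases $\mathcal P(0)$ is a singleton. For general $q$, use Step 3 and condition at $\zeta$. This completes the induction. ∎

## 5. Proof of Theorem 1

We return to the network notation.

### 5.1 Geometry of the cones

**Lemma 5.** *Under (F1), $C_A\cap\ker R_{A\cup S}=\{0\}$ for every $A\subset K$.*

*Proof.* Take $u$ in this intersection, and put $r=\rho-\varepsilon u$ for a small $\varepsilon>0$. On $[0,1]$, let
$$T(t)=rt,\qquad q(t)=1_{K\setminus A}+\varepsilon tRu.$$
Then $q$ vanishes on $E=A\cup S$ and is positive on $E^c=K\setminus A$.

The capacity conditions hold by the definition of $C_A$ at bottlenecks, and for small $\varepsilon$ elsewhere. We also have
$$(r_j-\alpha_j)/\beta_j=v_j-\varepsilon u_j/\beta_j.$$
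For small $\varepsilon$, each $k\in K\setminus A$ maximizes this quantity over its station. This is (3) with $\delta=0$.

The maximum is nonnegative, since the $r_j$ sum to one at that station. So $r_{E^c}\ge0$, and then
$$r_E=R_{EE}^{-1}(\lambda_E-R_{EE^c}r_{E^c})\ge0.$$
Thus $(q,T)$ is a fluid solution started in $\mathcal M$. By (F1), $Ru=0$, so $u=0$. ∎

The set $C_\varnothing$ is a subspace, defined by $|K_s|$ independent equations at each bottleneck. It has dimension $|S|$. By Lemma 5, the map $R_S:C_\varnothing\to\mathbb R^S$ has an inverse $\Psi$. Define
$$V=\ker R_S,\qquad \Pi=I-\Psi R_S,\qquad Ly=y_K-R_K\Psi y_S,\qquad \Theta_A=C_A\cap V.$$
Since $C_\varnothing\subset C_A$, we have $C_A=C_\varnothing\oplus\Theta_A$ and $\Pi C_A=\Theta_A$. Also $LR=R_K\Pi$.

Lemma 5 gives (H1) for $R_K:V\to\mathbb R^K$. The elements of $C_A$ satisfy $|K_s\setminus A|$ independent equations at each bottleneck, so $\dim\operatorname{span}\Theta_A\le|A|$. Turning all the inequalities defining $C_A$ into equalities gives
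$$\dim N_A=\sum_{s:K_s\subset A}(|K_s|-1),$$
where the sum is over bottlenecks. This is less than $|A|$ for $A\ne\varnothing$, so (H2) holds.

Finally, (RP) is equivalent to (4), with $q=\xi_K$, $x=LX$ and $Z=Q_K$, through
$$\theta=\Pi Y,\qquad Y=\theta-\Psi X_S. \tag{10}$$

### 5.2 Fluid limit and state space collapse

We use Bramson's method of fluid windows [3]. Call a $\delta$-fair pair on $[0,h]$ a *$\delta$-solution* if $Q\ge0$ and
$$\sup_{t\le h}|Q(t)-Q(0)-\lambda t+RT(t)|\le\delta.$$

**Lemma 6.** *Let $(Q^m,T^m)$ be $\delta_m$-solutions on $[0,h]$, with $\delta_m\to0$ and $|Q^m_S(0)|\le1$. Along a subsequence, $(Q_S^m,T^m)\to(q_S,T)$ uniformly for some fluid solution $(q,T)$.*

*Proof.* The $T^m$ are $1$-Lipschitz. Pass to a subsequence on which $T^m\to T$ and $Q^m(0)$ converges in $[0,\infty]^J$. Where the limit is finite, let it be $q_i(0)$. Elsewhere, choose $q_i(0)$ so large that the $i$th coordinate of $q=q(0)+\lambda t-RT$ stays positive on $[0,h]$.

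If $q_i>0$ on $[a,b]$, then $Q_i^m>0$ there for all large $m$. Hence the fairness conditions pass to the limit. ∎

Put $\bar T^n(t)=T^n(nt)/n$. These functions are $1$-Lipschitz, so
$$\hat X^n=\hat H^n-\sum_j\hat G^{n,j}\circ\bar T_j^n$$
is C-tight. For any $\delta>0$ and any fixed horizon, $(Q^n(n\cdot)/n,\bar T^n)$ is therefore a $\delta$-solution with probability tending to one. Its initial state tends to zero in probability. Lemma 6 and (F1) give $\bar T^n(t)\to\rho t$ in probability, uniformly on compact sets. By the random time change theorem, $(\hat Q^n(0),\hat X^n)\Rightarrow(\xi,X)$.

Take $h$ from (F2). By Lemma 6, there is $\delta\in(0,1)$ such that every $\delta$-solution on $[0,h]$ with $|Q_S(0)|\le1$ satisfies $|Q_S(h)|\le1$. Such a solution also satisfies $\sup_{[0,h]}|Q_S|\le C$, where $C$ depends only on $h,\lambda,R$.

Fix $t,\varepsilon>0$ and put $r=\varepsilon\sqrt n$. With probability tending to one:

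- $|Q^n_S(0)|\le r$;
- the network is $\delta r$-fair on $[0,n(t+1)]$;
- $X^n$ oscillates by at most $\delta r$ on every subinterval of $[0,n(t+1)]$ of length $hr$.

The last assertion follows from C-tightness, since $hr/n\to0$. On this event, consider the windows $[mhr,(m+1)hr]$ covering $[0,nt]$. Each becomes a $\delta$-solution after shifting and dividing space and time by $r$. Induction on $m$ gives $\sup_{[0,t]}|\hat Q_S^n|\le C\varepsilon$. Hence $\hat Q_S^n\Rightarrow0$.

### 5.3 Proof of (a)

Put $\theta^n=\Pi\hat Y^n$. Applying $L$ to $\hat Q^n=\hat Q^n(0)+\hat X^n+R\hat Y^n$ gives
$$\hat Q_K^n=x^n+R_K\theta^n,\qquad x^n=L(\hat Q^n(0)+\hat X^n)+R_K\Psi\hat Q^n_S.$$
The sequence $x^n$ is C-tight.

Suppose the network is $\varepsilon\sqrt n$-fair on $[0,nb]$, and $\hat Q_k^n>0$ on $[a,b]$ for all $k\in K\setminus A$. Since $v$ is constant on each $K_s$, the increment $\hat Y^n(b)-\hat Y^n(a)$ satisfies the constraints defining $C_A$ up to an error $\varepsilon$.

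Hoffman's bound [8] states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. Thus
$$\operatorname{dist}(\hat Y^n(b)-\hat Y^n(a),C_A)\le C\varepsilon. \tag{11}$$
Applying $\Pi$ gives the same bound, with another constant, for $\theta^n$ and $\Theta_A$.

Lemma 4 now bounds the modulus of continuity of $\theta^n$ by a constant times the sum of $\varepsilon$ and the modulus of $x^n$. As $\varepsilon$ is arbitrary, $\theta^n$ is C-tight. So are
$$\hat Y^n=\theta^n+\Psi(\hat Q_S^n-\hat Q_S^n(0)-\hat X_S^n)$$
and $\hat Q^n$. Passing to the limit in (11), using Skorokhod's representation along a convergent subsequence, gives (RP).

### 5.4 Proof of (b)

We first show that, in every limit point, the future increments of $X$ are independent of the past of $(Q,X)$.

Index the i.i.d. sequences of interarrival times, service times and routing vectors by $l$. Let $r_l$ be the nominal rate at which sequence $l$ is used: $\lambda_i$ for arrivals, and $\mu_j\rho_j$ for services and routing. Let $B_l^n(u)$ be $n^{-1/2}$ times the centered sum of its first $\lfloor nu\rfloor$ terms.

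By §5.2, the number of terms used by time $nt$ is $nr_lt+o_{\mathbb P}(n)$. The usual expansion of a renewal process in terms of its partial sums gives
$$\hat X^n(t)=\sum_lD_lB_l^n(r_lt)+\mathbf d\,t+o_{\mathbb P}(1),$$
uniformly on compact sets. Here the $D_l$ are fixed matrices and $\mathbf d$ is the drift of $X$.

Fix $t\ge0$ and $\varepsilon>0$. By causality, with probability tending to one, the history on $[0,nt]$ agrees with a function of $Q^n(0)$ and the first $\lfloor n(r_lt+\varepsilon)\rfloor$ terms of each sequence $l$. Those variables are independent of the process
$$u\mapsto\sum_lD_l\big[B_l^n(r_l(t+u)+\varepsilon)-B_l^n(r_lt+\varepsilon)\big]+\mathbf d\,u.$$
By C-tightness of the $B_l^n$, the difference between this process and $\hat X^n(t+\cdot)-\hat X^n(t)$ tends to zero in probability as $n\to\infty$ and then $\varepsilon\to0$. Testing against bounded Lipschitz functionals proves the required independence.

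Write $X(t)=\Sigma^{1/2}W(t)+\mathbf d\,t$. Since $L$ is onto, $x=LX$ is nondegenerate. By (10), in every limit point the conditional law of $(W,\Pi Y)$ given $\xi$ lies in $\mathcal P(\xi_K)$.

Apply this to the same primitives under GPS, started from $\lfloor\sqrt n\,(q,0)\rfloor$. It shows that $\mathcal P(q)\ne\varnothing$ for every $q\in\mathbb R_+^K$. Theorem 3 and (10) now give existence and uniqueness in law for (RP), together with the Feller and strong Markov properties. All limit points have the same law, which proves (b).

### 5.5 Proof of (c)

Any two limit points have the same law of $(\xi,X)$, so they can be coupled with the same input. Deterministic uniqueness then makes them equal.

The model of [13] has one station, $R=I$, $\lambda=\gamma$ and $G^{n,j}(u)=u\mathbf e_j$, with $Q^n$ the unfinished work. Assumption F holds by case 2 of Theorem 2. Put $\beta^K=\beta_K/\sum_{k\in K}\beta_k$. Direct substitution gives
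$$LX=X_K+\beta^K\sum_{j\in S}X_j,$$
$$\Theta_A=\operatorname{cone}\{\mathbf e_k-\beta^K:k\in A\}\quad(A\ne K),\qquad \Theta_K=\Big\{u\in\mathbb R^K:\sum_ku_k\ge0\Big\}.$$
These are the input and the cones of the reduced GPS problem in [13].

Near each time, the increments in (4) lie in the cone attached to the state at that time. By compactness of time intervals and continuity, (4) implies the conditions of that extended Skorokhod problem. Its solution is unique for every continuous input [11, Theorem 3.6]. We recover the limits in [13, Theorem 5.7] for the unfinished work $\hat Q^n$ and the centered busy times $-\hat Y^n$. ∎

## 6. Proof of Theorem 2

We prove a more general criterion.

**Proposition 7.** *Suppose the classes are partitioned into ordered blocks, and routing never leads to an earlier block. Suppose each block $B$ is of one of two types.*

- *Type I: $B$ is a station.*
- *Type II: if $j\in B$ and $v_j\ge0$, every $i\in s(j)$ with $v_i<v_j$ is in an earlier block. Moreover, $K_s\subset B$ whenever $K_s$ meets $B$.*

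*Then there is $C$ such that every fluid solution has $q_S=0$ and $\dot T=\rho$ after time $C|q_S(0)|$. In particular, Assumption F holds.*

For case 1 of Theorem 2, use a single block of type II. For case 2, use the stations as blocks. In case 3, $v_i=c_{s(i)}/\phi_i-1$ with $c_s>0$, so the level sets of $\phi$, in decreasing order, are blocks of type II.

*Proof.* Work at interior times where $T$ is differentiable, and put $u=\rho-\dot T$. Then $\dot q=Ru$, and $\dot q_i=0$ whenever $q_i=0$. At every station, $\sum_{i\in s}u_i\ge\rho(s)-1$.

If $s$ has a nonempty class, put $w_s=\max_{j\in s}(\dot T_j-\alpha_j)/\beta_j$. Then $w_s\ge0$, and
$$\sum_{i\in s}u_i=\rho(s)-1,\qquad u_j\ge\beta_j(v_j-w_s)\quad(j\in s), \tag{12}$$
with equality in the second relation if $q_j>0$.

Call a block $B$ *settled* if $u_B=0$ and $q_{B\cap S}=0$ from then on. Suppose all earlier blocks are settled at time $t_0$. We show that $B$ is settled by time $t_0+C|q_S(t_0)|$. Fluid solutions have a common Lipschitz constant, so induction over the blocks then proves the proposition.

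After $t_0$ we have $\dot q_B=R_{BB}u_B$. Let $E$ and $N$ be the sets of empty and nonempty classes in $B$. Then
$$u_E=-R_{EE}^{-1}R_{EN}u_N,\qquad -R_{EE}^{-1}R_{EN}\ge0. \tag{13}$$

Put $D=B\cap S$ and $\Phi=\mathbf 1'R_{DD}^{-1}q_D$, with $\Phi=0$ if $D$ is empty. The function $\Phi$ is comparable to $|q_D|$, and
$$\dot\Phi=\sum_{i\in D}u_i-\sum_{k\in B\cap K}m_ku_k,\qquad m_k=-\mathbf 1'R_{DD}^{-1}R_{Dk}\ge0. \tag{14}$$
It suffices to prove two facts:

- $\dot\Phi\le-\delta$ when $q_D\ne0$, for a fixed $\delta>0$;
- $u_B=0$ when $q_D=0$.

Note that $q_D=0$ implies $\dot\Phi=0$.

*Type I.* Let $B=s$. If $N$ is empty, then $u_B=0$ by (13). If $s$ is not a bottleneck and $N\ne\varnothing$, then $D=B$ and $\dot\Phi=\rho(s)-1<0$.

It remains to treat a bottleneck with $N\ne\varnothing$. Put $v^*=\max_{i\in s}v_i$ and $y=v^*-w_s$. By (12) and (14),
$$\dot\Phi=-\sum_{k\in K_s}(1+m_k)u_k,$$
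$$u_k\ge\beta_ky\quad(k\in K_s),\qquad u_j=\beta_j(y+v_j-v^*)\quad(j\in N).$$

If $y\le0$, then $u_N\le0$, and so $u_B\le0$ by (13). The components of $u_B$ sum to zero, so $u_B=0$. The formula for $u_N$ then forces $N\subset K_s$, that is, $q_D=0$.

If $y>0$, then $\dot\Phi\le-y\min_i\beta_i<0$, and so $q_D\ne0$. For fixed $N$, (13) makes $\sum_{i\in B}u_i$ a strictly increasing affine function of $y$. The equation $\sum_{i\in B}u_i=0$ therefore determines $y$. Only finitely many values of $y$ can occur, which gives a uniform $\delta$.

*Type II.* Let $j\in N$ and $s=s(j)$. If $v_j<0$, then $u_j\le\beta_jv_j<0$.

If $v_j\ge0$, let $F=\{i\in s:v_i\ge v_j\}$. The classes in $s\setminus F$ are settled. Summing (12) over $F$ gives
$$(w_s-v_j)\sum_{i\in F}\beta_i\ \ge\ 1-\rho(s)+\sum_{i\in F}\beta_i(v_i-v_j).$$
The right side is nonnegative, and it is positive if $j\in S$.

Hence $u_N\le0$, and $u_j\le-\delta$ for $j\in N\cap S$, with a fixed $\delta>0$. By (13), $u_B\le0$.

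If $k\in B\cap K$, every class at $s(k)$ lies in $B$ or in an earlier block. So $u\le0$ on that station, while its sum there is nonnegative. Thus $u_k=0$. Now (14) reads $\dot\Phi=\sum_{i\in D}u_i$, a sum of nonpositive terms, and both facts follow. ∎

## 7. Two obstructions

Consider the Rybko–Stolyar topology [14], with stations $\{1,4\}$ and $\{2,3\}$ and routes $1\to2$ and $3\to4$. Let arrivals to classes 1 and 3 be Poisson with rate one. Let services be exponential with $\mu=(3,\frac32,3,\frac32)$, so that $\rho=(\frac13,\frac23,\frac13,\frac23)$. Use GPS with
$$\alpha=\beta=\left(\tfrac13-\varepsilon,\ \tfrac23,\ \tfrac13,\ \tfrac23+\varepsilon\right),\qquad0\le\varepsilon<\tfrac13.$$
Start from $Q^n(0)=\lfloor\sqrt n\rfloor(1,0,1,0)$.

**There need not be a reflection map.** For $\varepsilon=0$, Theorems 1(b) and 2 give a diffusion limit. Yet for $\xi=(1,0,1,0)$ and the deterministic input $X(t)=(0,-t,0,-t)$, problem (RP) has two solutions on $[0,\frac13]$:
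$$Y(t)=\tfrac{2t}3(0,1,-1,0),\qquad Q(t)=(1,0,1-2t,t),$$
and
$$Y(t)=\tfrac{2t}3(-1,0,0,1),\qquad Q(t)=(1-2t,t,1,0).$$
So the extended Skorokhod map on which [12, 13] rely has no single-valued analogue for this network.

**Assumption F cannot be omitted.** For every $\varepsilon>0$ we have $S=\{4\}$. Until class 1 or class 3 empties, neither station idles, so $Y_1^n=-Y_4^n$ and $Y_3^n=-Y_2^n$. During that period class 2 is served at rate at most $2/3$, so $Y_2^n\ge0$. Substitution gives
$$2\hat Q_4^n-\hat Q_2^n=2\hat X_4^n-\hat X_2^n+\tfrac92\hat Y_2^n,$$
and hence $2\hat Q_4^n\ge2\hat X_4^n-\hat X_2^n$.

If the conclusion of Theorem 1(a) held, the nondegenerate Brownian motion $2X_4-X_2$ would be nonpositive on an initial interval. That event has probability zero. So in a network, unlike at a single server, an arbitrarily small imbalance can destroy state space collapse.
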